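# Do posteriors with Gaussian priors have most probable balls?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radius-$r$ mode of a probability measure is the centre of a ball of radius $r$ with maximal probability. Dashti, Law, Stuart, and Voss (2013) built their theory of maximum a posteriori estimation on such points, assuming that they exist for posteriors with Gaussian priors on separable Banach spaces. We show that this assumption is false. For every nondegenerate Gaussian prior on a separable Banach space containing $c_0$, we construct an equivalent norm in which a posterior can have a radius-$r$ mode only if it is symmetric on the surrounding sphere. In this norm, smooth log-concave posteriors arising from a single scalar observation have no radius-$r$ mode for any $r>0$. In the supremum norm, by contrast, we prove that radius-$r$ modes exist for Wiener measure and for locally nondeterministic Gaussian priors. We also characterize the separable Banach spaces on which every probability measure has radius-$r$ modes.

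## 1 Introduction

On an infinite-dimensional space, points of maximal probability are described by comparing the masses of balls. The most direct approach fixes a resolution $r>0$ and maximizes the mass over the centre. A maximizer is called a radius-$r$ mode. On path spaces it is the centre of a most probable tube, an object of independent interest in statistical physics [6].

Dashti, Law, Stuart, and Voss [3] obtained maximum a posteriori (MAP) estimators as limits of radius-$r$ modes for $r\to0$. They worked with a Gaussian prior on a separable Banach space and a locally Lipschitz potential that is bounded from below, and they took the existence of the maximizers for granted. Klebanov and Wacker [7] pointed out this gap and replaced the maximizers by approximate ones. In this way Lambley [9] proved that MAP estimators exist on every separable Banach space. These results do not say whether the maximizers themselves exist.

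Lambley and Sullivan [10] studied that question directly. They proved existence in several settings, including Gaussian priors on Hilbert spaces and on $\ell^p$, and gave counterexamples on metric spaces. They noted that much remained unknown even for well-behaved reweightings of Gaussian measures on Banach spaces. Schmidt [13] then proved a general existence criterion for translates of a convex set and showed that existence can fail for measures on familiar Banach spaces. To our knowledge, the case considered in [3], a Gaussian prior with a regular potential, has remained open.

### 1.1 Contributions

We answer the question in the negative. Given any nondegenerate Gaussian prior on a separable Banach space containing $c_0$, we find one equivalent norm in which existence forces an exact symmetry of the posterior (Theorem 2.4). The norm does not depend on the potential or the radius. It yields inverse problems satisfying all assumptions of [3] whose posteriors have no radius-$r$ mode for any radius and any data.

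The norm is modelled on Read's renorming of $c_0$ [12], which was extended to spaces containing $c_0$ in [5]. We adapt it to the prior and use it to show that every hyperplane through a radius-$r$ mode bisects a surface measure on the sphere.

Two existence results complement the counterexample. First, we show that all probability measures on a separable Banach space have radius-$r$ modes exactly when its balls have a certain intersection property (Theorem 4.2). Second, although $C[0,1]$ lacks this property, radius-$r$ modes in the supremum norm exist for posteriors based on Wiener measure or on a locally nondeterministic Gaussian field (Theorem 5.2).

### 1.2 Organization of this paper

Section 2 contains the set-up, the main result, and its proof. Section 3 applies the result to inverse problems. Section 4 treats arbitrary measures, and Section 5 treats the supremum norm. Technical proofs from Sections 2 and 5 are given in Appendices A and B.

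## 2 Symmetry of posteriors with a radius-$r$ mode

### 2.1 Radius-$r$ modes

Throughout, $X$ is a real separable Banach space and $B_r(x)$ is the closed ball of radius $r$ centred at $x$.

**Definition 2.1.** Let $\mu$ be a Borel probability measure on $X$ and let $r>0$. A point $x\in X$ is a *radius-$r$ mode* of $\mu$ if
$$\mu(B_r(x))=M_r:=\sup_{z\in X}\mu(B_r(z)).$$

By separability, $M_r>0$.

### 2.2 Bayesian set-up

**Assumption 2.2.**

(i) The prior $\mu_0$ is a centred Gaussian measure on $X$ with full support.

(ii) The posterior is $\mu(du)=Z^{-1}e^{-\Phi(u)}\mu_0(du)$, where $\Phi:X\to\mathbb R$ is continuous and bounded on bounded sets, and $Z\in(0,\infty)$.

We use the following standard facts [2, Ch. 2–3]. The Cameron–Martin space $E$ of $\mu_0$ is dense in $X$. If $h\notin E$, then $\mu_0(\cdot-h)$ and $\mu_0$ are mutually singular. If $h\in E$, then
$$\frac{d\mu_0(\cdot-h)}{d\mu_0}=\exp\Big(\hat h-\tfrac12\|h\|_E^2\Big),\tag{2.1}$$
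where $\hat h$ is centred Gaussian with variance $\|h\|_E^2$. For each $k\in E$, we have $\hat h(u+k)=\hat h(u)+\langle h,k\rangle_E$ almost everywhere. The covariance operator $R:X^*\to E$ satisfies $\langle Rf,k\rangle_E=f(k)$ and $\widehat{Rf}=f$.

**Lemma 2.3.** *Let $g:X\to\mathbb R$ be Lipschitz continuous and positively homogeneous. Then $\mu_0\{u:g(u-x)=s\}=0$ for all $x\in X$ and $s>0$.*

The proof is in Appendix A. In particular, spheres are null sets, so open and closed balls give the same radius-$r$ modes of a posterior.

### 2.3 Main result

**Theorem 2.4.** *Let $X$ contain a subspace isomorphic to $c_0$, and let $\mu_0$ satisfy Assumption 2.2 (i). Then $X$ has an equivalent norm $N$ with the following property.*

*Let $\mu$ satisfy Assumption 2.2 (ii), let $r>0$, and let $x$ be a radius-$r$ mode of $\mu$ with respect to $N$. Then $x=Rx^*$ for some $x^*\in X^*$, and*
$$\Phi(x+w)-\Phi(x-w)=-2x^*(w)\qquad\text{for all } w\in X \text{ with } N(w)=r.\tag{2.2}$$

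By (2.1), the law of $u-x$ under $\mu$ then has a density proportional to $\exp(-\Phi(x+w)-x^*(w))$ with respect to $\mu_0$. Condition (2.2) says that this density is even on the sphere of radius $r$.

### 2.4 Proof of the main result

The proof has four steps.

1. Construct $N$ so that moving the centre along a distant unit vector of $c_0$ affects, to leading order, only one term of the norm.
2. Compute the resulting change in the mass of the ball.
3. Deduce that a surface measure on the sphere around a radius-$r$ mode is symmetric.
4. Convert this symmetry into (2.2).

**The norm.** Choose $e_0^*\in X^*$ with variance one under $\mu_0$. Put $e_0=Re_0^*$ and $X'=\ker e_0^*$. Since $e_0^*(e_0)=1$, we can write each $w\in X$ as $w=te_0+w'$, abbreviated to $(t,w')$. In these coordinates,
$$\mu_0=\mathcal N(0,1)\otimes\gamma,$$
where $\gamma$ is a centred Gaussian measure with full support on $X'$.

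The hyperplane $X'$ still contains a copy of $c_0$. By Sobczyk's theorem [14], a copy of $c_0$ in a separable Banach space is complemented, so $X'=Y\oplus c_0$. For $w=(t,y,c)$, set
$$p(w)=\max\{|t|,\|y\|,\|c\|_\infty\}.$$
This is an equivalent norm on $X$. Let $z_j$ be the unit vectors of $c_0$ and $z_j^*\in X^*$ the coordinate functionals. Then $z_j\to0$ weakly and $z_j^*\to0$ pointwise.

Let $\mathcal D$ be a countable weak\*-dense subset of the dual unit ball of $(X,p)$. Let $(f_n)$ be a sequence in $\mathcal D$ that takes every value infinitely often. Put $\varepsilon_n=2^{-n^2-2}$, so that
$$\sum_n\varepsilon_n\le\tfrac14,\qquad \sum_{m>n}\varepsilon_m=o(\varepsilon_n).$$
By the two convergence properties above, we can choose $a_1<a_2<\cdots$ such that
$$\max_{m\le n}|f_m(z_{a_n})|\le\frac{\varepsilon_n}{n},\qquad \gamma\Big\{|z_{a_n}^*|>\frac1n\Big\}\le\frac{\varepsilon_n}{n}.\tag{2.3}$$
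With $v_n=f_n+z_{a_n}^*$, define
$$N(w)=|t|+p(w)+\sum_{n=1}^\infty\varepsilon_n|v_n(w)|.\tag{2.4}$$
Since $|v_n|\le2p$, this is a norm with $p\le N\le3p$. For the rest of this section, balls refer to $N$.

**The surface measure.** Fix $r>0$ and $x=(x_0,x')$. Let $\gamma_x$ be the law of $u'-x'$ for $u'\sim\gamma$. We have $\mu(du)=\rho(u)\,dt\,\gamma(du')$, where
$$\rho(u)=(2\pi)^{-1/2}Z^{-1}\exp\big(-\Phi(u)-t^2/2\big).$$

The series in (2.4) is $\frac12$-Lipschitz in $t$, and $p(t,w')$ is nondecreasing in $|t|$. Therefore
$$N(\pm t_2,w')-N(\pm t_1,w')\ge\tfrac12(t_2-t_1)\qquad(0\le t_1\le t_2).\tag{2.5}$$
Let $U=\{w'\in X':N(0,w')<r\}$. For $w'\in U$, the line $\mathbb R\times\{w'\}$ meets the sphere $\{N=r\}$ in exactly two points,
$$S_+(w')=(b(w'),w'),\qquad S_-(w')=-S_+(-w'),$$
where $b:U\to(0,r]$ is continuous.

At $t\ne0$, the function $N(\cdot,w')$ is differentiable unless $|t|=p(w')$, or $v_n(t,w')=0$ for some $n$ with $v_n(e_0)\ne0$. Hence it is differentiable at both points $S_\pm(w')$ unless one of the countably many quantities
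$$N\big(\pm p(w'),w'\big),\qquad N\big(-v_n(w')/v_n(e_0),\,w'\big)$$
equals $r$. Each is a Lipschitz, positively homogeneous function of $w'$. By Lemma 2.3 applied to $\gamma$, the exceptional set is $\gamma_x$-null, and so is $\{N(0,w')=r\}$.

Put $J(w)=|\partial_tN(w)|$ where the derivative exists. This function is even and takes values in $[\frac12,\frac52]$. Define a finite nonzero measure $\sigma$ on the sphere by
$$\int g\,d\sigma=\sum_{\pm}\int_U g(S_\pm(w'))\,\frac{\rho(x+S_\pm(w'))}{J(S_\pm(w'))}\,\gamma_x(dw').\tag{2.6}$$

Steps 2 and 3 rest on the following two statements, which are proved in Appendix A.

**Proposition 2.5.** *Let $f\in\mathcal D$ and $|\delta|\le r/12$. As $n\to\infty$ along the indices with $f_n=f$,*
$$\frac{\mu(B_r(x+\delta z_{a_n}))-\mu(B_r(x))}{\varepsilon_n}\longrightarrow-\int\big(|f-\delta|-|f|\big)\,d\sigma.$$

**Lemma 2.6.** *Let $\nu$ be a probability measure on $X$ with bounded support, whose image under $w\mapsto w'$ is absolutely continuous with respect to $\gamma_x$. If $0$ is a median of every $f\in X^*$ under $\nu$, then $\nu$ is symmetric.*

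*Proof of Theorem 2.4.* Let $x$ be a radius-$r$ mode. By Proposition 2.5,
$$\int\big(|f-\delta|-|f|\big)\,d\sigma\ge0$$
for all $f\in\mathcal D$ and $|\delta|\le r/12$. The dual unit ball is weak\*-metrizable, so dominated convergence extends this inequality to the whole dual ball.

Dividing by $|\delta|$ and letting $\delta\to0$ from either side gives
$$\sigma\{f>0\}\le\sigma\{f\le0\},\qquad \sigma\{f<0\}\le\sigma\{f\ge0\}.$$
By homogeneity, these inequalities hold for all $f\in X^*$. Lemma 2.6, applied to $\sigma/\sigma(X)$, shows that $\sigma$ is symmetric.

Compare the part of $\sigma$ in $\{t>0\}$ with the reflection of its part in $\{t<0\}$. The function $J$ is even, and the reflection of $\gamma_x$ is $\gamma_{-x}$. Hence
$$\rho(x+S_+(w'))\,\gamma_x(dw')=\rho(x-S_+(w'))\,\gamma_{-x}(dw')\qquad\text{on }U.$$
Since $\rho>0$ and $\gamma_x(U)>0$, the measures $\gamma_x$ and $\gamma_{-x}$ are not mutually singular. Thus $x'$ belongs to the Cameron–Martin space $E'$ of $\gamma$. By (2.1), for $\gamma$-almost every $w'\in U$ and $w=S_+(w')$,
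$$\Phi(x+w)-\Phi(x-w)+2x_0b(w')+2\widehat{x'}(w')=0.\tag{2.7}$$
In particular, $|\widehat{x'}|\le C$ almost everywhere on $U$, for some constant $C$.

Let $h\in E'$ with $N(h)<r/2$. For almost every $w'\in\frac12U$, both $w'$ and $w'+h$ satisfy this bound, and their values under $\widehat{x'}$ differ by $\langle x',h\rangle_{E'}$. Hence $|\langle x',h\rangle_{E'}|\le2C$. It follows that $h\mapsto\langle x',h\rangle_{E'}$ extends to a bounded functional $\ell$ on $X'$. The covariance operator of $\gamma$ maps $\ell$ to $x'$, so $\widehat{x'}=\ell$ almost everywhere.

Set $x^*(t,w')=x_0t+\ell(w')$. Then $Rx^*=x$. By continuity and full support, (2.7) yields (2.2) at all points of the sphere with $t>0$. Both sides of (2.2) are odd and continuous in $w$, so it holds on the whole sphere. ∎

## 3 Bayesian inverse problems

For finitely many observations, condition (2.2) becomes a local condition that does not involve the radius.

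**Corollary 3.1.** *Let $X$, $\mu_0$, and $N$ be as in Theorem 2.4. Let Assumption 2.2 hold with $\Phi=\psi\circ L$, where $L:X\to\mathbb R^k$ is bounded, linear, and surjective. Suppose there is no $a\in\mathbb R^k$ for which*
$$s\mapsto\psi(a+s)-\psi(a-s)\tag{3.1}$$
*is linear near $0$. Then $\mu$ has no radius-$r$ mode with respect to $N$, for any $r>0$.*

*Proof.* Suppose $x$ is a radius-$r$ mode. By (2.2), $x^*$ vanishes on $\ker L\cap\{N=r\}$ and hence on $\ker L$. Thus $x^*=\kappa\circ L$ for a linear functional $\kappa$ on $\mathbb R^k$.

For small $s$, the affine space $L^{-1}(s)$ meets the open ball $\{N<r\}$. It is unbounded and connected, so it also meets the sphere. Now (2.2) shows that (3.1), with $a=Lx$, equals $-2\kappa(s)$ for all small $s$. This is a contradiction. ∎

**Example 3.2.** Let $\ell\in X^*\setminus\{0\}$ and consider one of the following observations.

(i) $y=e^{\ell(u)}+\eta$ with standard Gaussian noise $\eta$. Here $\psi(s)=\frac12(e^s-y)^2$.

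(ii) $y=\ell(u)+\eta$ with standard Gumbel noise $\eta$. Here $\psi(s)=y-s+e^{s-y}$.

(iii) $y$ is a Poisson count with mean $e^{\ell(u)}$. Here $\psi(s)=e^s-ys$.

The functions (3.1) are, respectively,
$$e^{2a}\sinh2s-2ye^a\sinh s,\qquad 2e^{a-y}\sinh s-2s,\qquad 2e^a\sinh s-2ys.$$
None of them is linear near $0$. So in each case, for all data $y$ and all $r>0$, the posterior has no radius-$r$ mode with respect to $N$.

All three potentials are smooth, bounded from below, and Lipschitz continuous on bounded sets. They therefore satisfy the assumptions of [3, Thm. 3.5], yet the maximizers appearing in that theorem exist for no radius. In cases (ii) and (iii), the posterior is even log-concave. In all three cases a MAP estimator, defined through the limit $r\to0$, exists by [9, Thm. 1.1].

## 4 Arbitrary measures

A maximizing sequence of centres need not converge, but the corresponding balls always have a limit set of the right mass.

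**Lemma 4.1.** *Let $\mu$ be a Borel probability measure on $X$ and let $r>0$. There is a closed convex set $K$ with $\mu(K)\ge M_r$ such that, for each $\varepsilon>0$, every finite subset of $K$ lies in a ball of radius $r+\varepsilon$. In particular, $\operatorname{diam}K\le2r$.*

*Proof.* Choose $x_n$ with $\mu(B_r(x_n))\to M_r$. These balls eventually meet any fixed compact set of measure greater than $1-M_r/2$, so $(x_n)$ is bounded. By separability, we may pass to a subsequence along which $\tau(y)=\lim_n\|x_n-y\|$ exists for every $y\in X$.

The function $\tau$ is convex and continuous. Put $K=\{\tau\le r\}$. This set contains every point that lies in infinitely many of the balls $B_r(x_n)$, so Fatou's lemma gives $\mu(K)\ge M_r$. A finite subset of $K$ lies in $B_{r+\varepsilon}(x_n)$ for large $n$. ∎

**Theorem 4.2.** *The following are equivalent.*

*(i) Every Borel probability measure on $X$ has a radius-$r$ mode for every $r>0$.*

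*(ii) A family of closed balls of radius one in $X$ has a common point whenever each of its finite subfamilies does.*

Condition (ii) is the equal-radius version of the finite–infinite intersection property studied by Godefroy and Kalton [4].

*Proof.* Assume (i), and consider a family as in (ii). Choose a sequence $(y_j)$ of its centres that is dense in the set of all centres, and put $\mu=\sum_{j\ge1}2^{-j}\delta_{y_j}$. The hypothesis on finite subfamilies gives $M_1=1$. A radius-one mode is then within distance one of every $y_j$, and hence of every centre.

Assume (ii), and take $K$ from Lemma 4.1. Fix $y_0\in K$ and set
$$S=\{y_0+\theta(y-y_0):y\in K,\ 0\le\theta<1\}.$$
By convexity, a finite subset of $S$ has the form $y_0+\theta(F-y_0)$ for some finite $F\subset K$ and some $\theta<1$. It therefore lies in a ball of radius $r$. After scaling, (ii) gives a point $x$ common to all balls $B_r(s)$ with $s\in S$. Since $S$ is dense in $K$, we have $K\subset B_r(x)$. Hence $x$ is a radius-$r$ mode. ∎

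**Corollary 4.3.**

*(i) If $X$ is the range of a norm-one projection on a dual space, then every Borel probability measure on $X$ has a radius-$r$ mode for every $r>0$.*

*(ii) This conclusion holds for every equivalent norm on $X$ if and only if $X$ is reflexive.*

*Proof.* For (i), intersect the corresponding balls of the dual space by weak\* compactness, and project a common point into $X$. This also proves sufficiency in (ii).

If $X$ is not reflexive, Konyagin [8] showed that it has an equivalent norm in which some three-point set has no enclosing ball of minimal radius. Let $K$ be the convex hull of this set and let $r$ be the infimum of the enclosing radii. If Theorem 4.2 (ii) held in this norm, the second part of the preceding proof would place $K$ in a ball of radius $r$. This is a contradiction. ∎

Part (i) covers dual spaces and $L^1$, and it overlaps with the sufficient conditions in [10, 13].

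## 5 The supremum norm

The space $C[0,1]$ fails Theorem 4.2 (ii). To see this, let $y_n$ have disjoint supports, norm $2$, and $y_n(1/n)=2(-1)^n$. Finitely many of the balls $B_1(y_n)$ share the point $\frac12\sum y_n$, but a point common to all of them would be discontinuous at $0$. We now show that, for a large class of Gaussian priors, a discontinuous centre is never optimal.

**Assumption 5.1.** One of the following holds.

(i) $X=\{u\in C[0,1]:u(0)=0\}$, $T=[0,1]$, and $\mu_0$ is Wiener measure.

(ii) $X=C(T)$ for a compact metric space $T$. For every non-isolated $t_0\in T$, there are $c>0$ and open neighbourhoods $U_k$ of $t_0$ with $\operatorname{diam}U_k\to0$ such that $\tau_k\ge c\,s_k$. Here, under $\mu_0$,
$$\tau_k^2=\operatorname{Var}\big(u(t_0)\mid u(t),\ t\notin U_k\big),\qquad s_k^2=\sup_{t\in U_k}\operatorname{Var}\big(u(t)-u(t_0)\big).$$

Condition (ii) is a form of local nondeterminism. It holds for the stationary Ornstein–Uhlenbeck process on an interval and, by [11], for fractional Brownian motion on a compact interval not containing $0$. Wiener measure satisfies it at every $t_0\in(0,1]$.

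**Theorem 5.2.** *Under Assumptions 2.2 and 5.1, the posterior has a radius-$r$ mode with respect to the supremum norm for every $r>0$.*

For a bounded, possibly discontinuous, function $x:T\to\mathbb R$, define the tube
$$K_x=\Big\{u\in X:\sup_{t\in T}|u(t)-x(t)|\le r\Big\}.$$
The next two lemmas are proved in Appendix B.

**Lemma 5.3.** *We have $\mu(K_x)\le M_r$ for every bounded $x$. Equality holds for some bounded $x$, which in the Wiener case can be chosen with $x(0)=0$.*

**Lemma 5.4.** *In the Wiener case, if $\mu(K_x)=M_r$, then $x(t)\to0$ as $t\downarrow0$.*

We also use that for Borel sets $F$, $h\in E$, and $q>1$,
$$\mu_0(F+h)\ge\mu_0(F)^{q/(q-1)}\exp\big(-q\|h\|_E^2/2\big).\tag{5.1}$$
Indeed, $\mu_0(F)$ is the integral of the density (2.1) over $F+h$. That density has $L^q$ norm $\exp((q-1)\|h\|_E^2/2)$, so (5.1) follows from Hölder's inequality.

*Proof of Theorem 5.2.* Take $x$ with $\mu(K_x)=M_r$ as in Lemma 5.3. It suffices to show that $x$ is continuous.

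Let $\overline x$ and $\underline x$ be its upper and lower semicontinuous envelopes. With $\alpha=\overline x-r$ and $\beta=\underline x+r$, we have
$$K_x=\{u\in X:\alpha\le u\le\beta\}.$$
Moreover, $\alpha<\beta$ everywhere. In the Wiener case this holds at $t=0$ by Lemma 5.4. At any other point $t$, equality would confine $K_x$ to the null set $\{u(t)=\alpha(t)\}$.

Suppose that $\delta=\overline x(t_0)-\underline x(t_0)>0$. Then $t_0$ is not isolated, and $t_0\ne0$ in the Wiener case. Take $c$ and $U_k$ as in Assumption 5.1 (ii), and fix
$$0<\eta<\min\Big\{\beta(t_0)-\alpha(t_0),\ \frac{\delta}{4(1+1/c)},\ \frac{c\delta}{8}\Big\}.$$

By semicontinuity, each point of $T$ has a neighbourhood on which some constant lies strictly between $\alpha$ and $\beta$. A partition of unity therefore gives $g\in X$ with $\alpha<g<\beta$ and $g(t_0)=\alpha(t_0)+\eta/2$. By compactness, $g-\alpha$ and $\beta-g$ are bounded away from zero. Hence a small open ball $A$ around $g$ satisfies
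$$A\subset K_x,\qquad u(t_0)<\alpha(t_0)+\eta\ \text{ for } u\in A,\qquad \mu_0(A)>0.$$

Define $x_k$ to equal $\frac12(\overline x(t_0)+\underline x(t_0))$ on $U_k$ and $x$ elsewhere. On $U_k$, the tube $K_{x_k}$ allows precisely the values in
$$[\alpha(t_0)-\delta/2,\ \beta(t_0)+\delta/2].$$
We compare the mass lost and gained in passing from $K_x$ to $K_{x_k}$. Put $O_k(u)=\sup_{t\in U_k}|u(t)-u(t_0)|$. By dominated convergence, $\int O_k\,d\mu_0\to0$ and $s_k\to0$.

*Loss.* We have $K_x\setminus K_{x_k}\subset\{O_k>\delta/2\}$. The Borell–TIS inequality [1, Thm. 2.1.1] states that $O_k$ exceeds its mean by $a$ with probability at most $e^{-a^2/(2s_k^2)}$. Thus, for large $k$,
$$\mu_0(K_x\setminus K_{x_k})\le\exp\Big(-\frac{\delta^2}{32s_k^2}\Big).\tag{5.2}$$

*Gain.* Set
$$\zeta_k=u(t_0)-\mathbb E[u(t_0)\mid u(t),\ t\notin U_k],\qquad h_k(t)=\tau_k^{-2}\,\mathbb E[u(t)\zeta_k].$$
Then $h_k\in E$ and $\|h_k\|_E=1/\tau_k$. It vanishes outside $U_k$ and satisfies $h_k(t_0)=1$. By the Cauchy–Schwarz inequality, $|h_k-1|\le s_k/\tau_k\le1/c$ on $U_k$.

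Let $u\in A$ with $O_k(u)\le\delta/4$. The function $u-\eta h_k$ agrees with $u$ outside $U_k$ and is within $\delta/2$ of $u(t_0)$ on $U_k$. Hence it belongs to $K_{x_k}$. Its value at $t_0$ is less than $\alpha(t_0)$, so it does not belong to $K_x$. Applying (5.1) with $q=2$ gives, for large $k$,
$$\mu_0(K_{x_k}\setminus K_x)\ge\frac{\mu_0(A)^2}{4}\exp\Big(-\frac{\eta^2}{\tau_k^2}\Big)\ge\frac{\mu_0(A)^2}{4}\exp\Big(-\frac{\delta^2}{64s_k^2}\Big).\tag{5.3}$$

All these tubes lie in one bounded set, on which $d\mu/d\mu_0$ is bounded above and away from zero. Since $s_k\to0$, the bounds (5.2) and (5.3) give $\mu(K_{x_k})>\mu(K_x)=M_r$ for large $k$. This contradicts Lemma 5.3. ∎

**Example 5.5.** Let $b\in C^1(\mathbb R)$ be a drift for which the solution of $d\xi_t=b(\xi_t)\,dt+dW_t$, $\xi_0=0$, does not explode. By the Girsanov and Itô formulas, its law on $[0,1]$ satisfies Assumption 2.2 with the Wiener prior and
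$$\Phi(u)=-\int_0^{u(1)}b(s)\,ds+\frac12\int_0^1\big(b^2+b'\big)(u(t))\,dt.$$
Hence the diffusion has a most probable tube of every radius, with a continuous centre.

Wiener space contains $c_0$. With the Wiener prior, the posteriors of Example 3.2 therefore have radius-$r$ modes for every $r$ in the supremum norm, and for no $r$ in an equivalent norm.

## Conclusion

A Gaussian prior and a smooth, convex potential do not guarantee the existence of a most probable ball of any radius. On general Banach spaces, the approximate maximizers used in [7, 9] therefore cannot be replaced by exact ones. Existence depends on the norm itself and not only on its topology, as the example of Wiener space shows.

Two questions are not settled here. Theorem 5.2 does not cover priors with differentiable sample paths. We also do not decide whether a counterexample with a Gaussian prior can be found after renorming every nonreflexive space that does not contain $c_0$.

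## A Proofs of Section 2

*Proof of Lemma 2.3.* Let $\Lambda>0$ be a Lipschitz constant of $g$, and let $g(w_0)=s$. Let $V$ be the open ball of radius $s/(4\Lambda)$ around $w_0$, and choose $h\in E\cap V$. For $w\in V$ with $g(w)=s$ and $\theta>0$,
$$g(w+\theta h)\ge g((1+\theta)w)-\Lambda\theta\|h-w\|\ge s+\theta s/2.$$
Thus the translates of $x+(V\cap\{g=s\})$ by distinct multiples of $h$ are disjoint. If this set had positive measure, then so would all of these uncountably many translates, by (2.1). Hence it is null. Countably many such sets $V$ cover $\{g=s\}$. ∎

*Proof of Proposition 2.5.* We consider only indices with $f_n=f$. Write $z=z_{a_n}$ and $g=|f-\delta|-|f|$, and put
$$\kappa_n=\frac1n+|z_{a_n}^*(x)|,\qquad G_n=\{w'\in X':|z_{a_n}^*(w')|\le\kappa_n\}.$$
Then $\kappa_n\to0$, and $\gamma_x(G_n^c)\le\varepsilon_n/n$ by (2.3). Take $n$ so large that $\kappa_n\le r/12$.

Since $N(\delta z)\le r/4$, a point $w$ with $N(w)<r/2$ belongs to both $B_r(0)$ and $B_r(\delta z)$. A point with $N(w)>2r$ belongs to neither.

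Now let $w=(t,w')$ with $w'\in G_n$ and $r/2\le N(w)\le2r$. Then $p(w)\ge r/6$. The coordinate with index $a_n$ has modulus at most $r/12$ in $w$ and at most $r/6$ in $w-\delta z$. All other coordinates are unchanged. Hence $p(w-\delta z)=p(w)$.

For the series in (2.4), the choice (2.3) gives
$$|v_m(z)|\le\frac{\varepsilon_n}{n}\ \ (m<n),\qquad |v_n(z)-1|\le\frac{\varepsilon_n}{n},\qquad |v_m(z)|\le1\ \ (m>n).$$
Also $|v_n(w)-f(w)|\le\kappa_n$. Since $\sum_{m>n}\varepsilon_m=o(\varepsilon_n)$, it follows that
$$N(w-\delta z)=N(w)+\varepsilon_n\big(g(w)+o(1)\big),\tag{A.1}$$
uniformly over these $w$.

Define
$$\Delta_n(w')=\int_{\mathbb R}\Big(\mathbf 1_{\{N((t,w')-\delta z)\le r\}}-\mathbf 1_{\{N(t,w')\le r\}}\Big)\,\rho\big(x+(t,w')\big)\,dt.$$
The difference of ball masses in the proposition equals $\int\Delta_n\,d\gamma_x$. The functions $\Delta_n$ are uniformly bounded, so $G_n^c$ contributes $o(\varepsilon_n)$.

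For $w'\in G_n$, (A.1) and $|g|\le|\delta|$ show that the two indicators differ only where $|N(t,w')-r|\le C\varepsilon_n$. By (2.5), this set of $t$ has length at most $8C\varepsilon_n$. Thus $\mathbf 1_{G_n}\Delta_n/\varepsilon_n$ is uniformly bounded.

By the Borel–Cantelli lemma, $\gamma_x$-almost every $w'$ lies in $G_n$ for all large $n$. Fix such a $w'$ outside the null sets excluded before (2.6).

- If $N(0,w')>r$, then $\Delta_n(w')=0$ for large $n$.
- If $w'\in U$, then $N(\cdot,w')$ is differentiable at both endpoints $S_\pm(w')$ of the section of the ball. By (A.1), the outward displacement of these endpoints is $-\varepsilon_n\,g(S_\pm(w'))/J(S_\pm(w'))+o(\varepsilon_n)$.

In the second case, continuity of $\rho$ gives
$$\frac{\Delta_n(w')}{\varepsilon_n}\longrightarrow-\sum_\pm g(S_\pm(w'))\,\frac{\rho(x+S_\pm(w'))}{J(S_\pm(w'))}.$$
Dominated convergence and (2.6) complete the proof. ∎

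*Proof of Lemma 2.6.* Since $X'$ is infinite dimensional and $\gamma$ has full support, we can choose $k_m\in(X')^*$ that are orthonormal in $L^2(\gamma)$. Extend them to $X$ by $k_m(e_0)=0$, and put $\beta_m=k_m(x')$. Under $\gamma_x$, the variables $\xi_m=k_m+\beta_m$ are independent and standard normal.

For fixed $\theta\in\mathbb R$, the functions $e^{i\theta\xi_m}-e^{-\theta^2/2}$ are orthogonal and uniformly bounded. Consequently,
$$\int\chi\,e^{i\theta\xi_m}\,d\gamma_x\longrightarrow e^{-\theta^2/2}\int\chi\,d\gamma_x\qquad\text{for all }\chi\in L^1(\gamma_x).$$
Fix $g\in X^*$. For $s\in\mathbb R$, apply this with $\chi$ equal to the density of the $w'$-marginal of $e^{isg}\nu$. We obtain that, under $\nu$, the pair $(g,\xi_m)$ converges in law to $(g,\xi)$, where $\xi$ is standard normal and independent of $g$.

By hypothesis, $\beta_m$ is a median of $\xi_m$ under $\nu$. Hence $\beta_m\to0$. For each $\lambda>0$, the functionals $g+\lambda k_m$ therefore converge in law to $g+\lambda\xi$. They all have median $0$, and the limit law has no atoms, so $\mathbb P(g+\lambda\xi>0)=\frac12$. With $\Psi$ denoting the standard normal distribution function, this reads
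$$\int\Big(\Psi(g/\lambda)-\tfrac12\Big)\,d\nu=0\qquad\text{for all }\lambda>0.$$
The function $\Psi-\frac12$ is odd and entire, and none of its odd Taylor coefficients vanishes. Since $g$ is bounded on the support of $\nu$, expanding in $1/\lambda$ shows that all odd moments of $g$ vanish. Thus $\int\sin g\,d\nu=0$ for every $g\in X^*$. The characteristic functional of $\nu$ is real, so $\nu$ is symmetric. ∎

## B Proofs of Section 5

*Proof of Lemma 5.3.* Let $F\subset K_x$ be nonempty and compact. By equicontinuity,
$$m(t)=\tfrac12\Big(\max_{u\in F}u(t)+\min_{u\in F}u(t)\Big)$$
defines an element of $X$. Since $\operatorname{diam}F\le2r$, we have $F\subset B_r(m)$. Inner regularity gives $\mu(K_x)\le M_r$.

For equality, take $K$ from Lemma 4.1 and put $x(t)=\frac12(\sup_{u\in K}u(t)+\inf_{u\in K}u(t))$. Then $x$ is bounded and $K\subset K_x$. In the Wiener case, $x(0)=0$. ∎

*Proof of Lemma 5.4.* Suppose that $\delta=\limsup_{t\downarrow0}|x(t)|>0$. Since $K_x$ is nonempty, $\delta\le r$. We treat the case that $x(t_k)\to\delta$ along some sequence $t_k\downarrow0$. The other case follows by reversing the sign of $h_k$ below.

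Choose $q>1$ and $\theta>0$ with $q(1+\theta)(r-\delta)^2<r^2$. Then choose $\eta\in(0,\delta/3)$ small enough and $L$ large enough that
$$\kappa:=q(1+\theta)\Big[(r-\delta+2\eta)^2+\frac{16\eta^2}{\theta}+\frac{r^2}{L}\Big]<r^2.$$
Put $t_k'=(1+\theta)t_k$ and $t_k''=t_k'+Lt_k$. Let $h_k$ be the piecewise linear function with
$$h_k(0)=0,\qquad h_k(t_k)=-(r-\delta+2\eta),\qquad h_k(t_k')=-(r-\delta-2\eta)_+,$$
and $h_k=0$ on $[t_k'',1]$. Its Cameron–Martin norm satisfies
$$q\|h_k\|_E^2=q\int_0^1\dot h_k^2\,dt\le\kappa/t_k'.$$

Let $x_k$ equal $0$ on $[0,t_k']$ and $x$ elsewhere. Let
$$F_k=\{u\in K_x:|u|\le\eta\text{ on }[0,t_k'']\}.$$
Then $\mu_0(F_k)\to\mu_0(K_x)>0$. For large $k$, we have $x(t_k)>\delta-\eta$ and $|x|\le\delta+\eta$ on $(0,t_k'']$. For $u\in F_k$, the function $v=u+h_k$ has the following properties.

- On $[0,t_k']$, we have $|v|\le r-\delta+3\eta\le r$.
- On $(t_k',t_k'']$, either $v=u$, or $|v-x|\le\eta+(r-\delta-2\eta)+(\delta+\eta)=r$.
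- On $(t_k'',1]$, we have $v=u$.
- At $t_k$, we have $v(t_k)\le\delta-\eta-r<x(t_k)-r$.

Hence $F_k+h_k\subset K_{x_k}\setminus K_x$. By (5.1), there is $c_1>0$ such that, for large $k$,
$$\mu_0(K_{x_k}\setminus K_x)\ge c_1e^{-\kappa/(2t_k')}.$$
On the other hand, the reflection principle gives
$$\mu_0(K_x\setminus K_{x_k})\le\mu_0\Big\{\sup_{[0,t_k']}|u|>r\Big\}\le2e^{-r^2/(2t_k')}.$$
We have $\kappa<r^2$, and $d\mu/d\mu_0$ is bounded above and away from zero on bounded sets. Therefore $\mu(K_{x_k})>M_r$ for large $k$, which contradicts Lemma 5.3. ∎
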